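\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^{n}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[A short proof of the anisotropic Harnack inequality]{A short proof of the Harnack inequality for anisotropic fully nonlinear integro-differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Harnack inequality and of the interior $C^{\gamma}$ and $C^{1,\gamma}$ estimates of Caffarelli, Leit\~ao and Urbano, with constants that stay bounded as the orders approach $2$. In place of the nonlocal ABP estimate, we evaluate the equation at a single point, where the solution is touched by the sum of a Gaussian and a convex function.

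\bigskip

\noindent{\sc AMS Subject Classification MSC 2020}: 35R09, 35J60, 35D40, 35B65
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the interior regularity of solutions of
\begin{equation}\label{eq}
Iu(x):=\inf_{\alpha}\sup_{\beta}L_{\alpha\beta}u(x)=0,
\qquad
L_{\alpha\beta}u(x):=\int_{\Rn}\delta(u,x,y)K_{\alpha\beta}(y)\,dy,
\end{equation}
where $\delta(u,x,y):=u(x+y)+u(x-y)-2u(x)$. The kernels are even and satisfy $\lambda K\le K_{\alpha\beta}\le\Lambda K$, with $0<\lambda\le\Lambda$ and
\[
K(y):=\frac{c_{\sigma}}{\rho(y)},\qquad
\rho(y):=\sum_{i=1}^{n}|y_{i}|^{n+\sigma_{i}},\qquad 0<\sigma_{0}\le\sigma_{i}<2 .
\]
The normalising constant is\footnote{This is the constant of \cite{CLU}, that is, the least of the numbers $q_i$ in Lemma 3.1 there. We use the numbering of the arXiv version of that paper.}
\[
c_{\sigma}:=-1+\frac{2}{n+\sigma_{\max}}+\sum_{i=1}^{n}\frac{1}{n+\sigma_{i}}.
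\]

Such equations govern the values of games driven by jump processes that scale differently along the coordinate axes. Caffarelli, Leit\~ao and Urbano \cite{CLU} proved that if $u\ge0$ in $\Rn$, and the associated extremal operators satisfy $M^{-}u\le C_{0}$ and $M^{+}u\ge-C_{0}$ in $B_{2}$, then
\[
\sup_{B_{1/2}}u\le C(n,\lambda,\Lambda,\sigma_{0})\,\big(u(0)+C_{0}\big).
\]
They deduced $C^{\gamma}$ and $C^{1,\gamma}$ estimates. We prove the same three results, under the same hypotheses and with the same dependence of the constants (Theorems \ref{harnack}, \ref{holder} and \ref{c1g}).

The case of equal orders is due to Caffarelli and Silvestre \cite{CS}. Both there and in \cite{CLU}, the main step is a growth lemma: if a nonnegative supersolution is at most $1$ at some point, then a fixed sublevel set $E$ cannot have small measure. When the orders stay away from $2$, this follows from the contribution to the operator of jumps into the complement of $E$, as in \cite{BL,S}. That contribution carries the factor $c_{\sigma}$, and the difficulty is to obtain a bound that survives as $c_\sigma\to0$.

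In \cite{CS} this is done through a nonlocal Aleksandrov--Bakel'man--Pucci (ABP) estimate. One forms an envelope, selects a good scale at each contact point, covers the contact set by cubes, and extracts a subcover of bounded overlap. The paper \cite{CLU} rebuilds each of these steps in the geometry of $\rho$, and the same scheme is followed in \cite{dSL,Ki}. For kernels of a single order there are other routes. Guillen and Schwab \cite{GS} use a fractional envelope for a special class of kernels, Schwab and Silvestre \cite{SS} use inf-convolutions, and De Silva and Savin \cite{DS} count contact points of paraboloids on a mesh adapted to the order. For second order equations, Mooney \cite{M} has a proof without localisation. All these arguments estimate the size of a set of contact points, or of a neighbourhood of it.

Our proof of the growth lemma uses one contact point. It differs from that of \cite{CLU} in the first two items below, and the third item concerns its iteration.

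\begin{enumerate}
\item \textit{The corrector.} If $E$ is small, there is a bounded convex function $\phi$ whose gradient greatly expands volume on $E$. We add $\phi$ to the test function. In each ball around the touching point, either $E$ fills half of the ball, and then $\phi$ has large second differences, or it does not, and then the supersolution lies far above the test function on half of the ball. Thus every scale contributes to the operator, and the sum over scales cancels $c_{\sigma}$. Euclidean balls suffice, and there is no envelope, choice of scale or covering.

\medskip

\item \textit{The barrier.} Hopf's Gaussian works for all orders at once, with no truncation or gluing, because its second differences are explicit.

\medskip

\item \textit{The iteration.} A superlevel set of a supersolution is open, so it is the disjoint union of the maximal anisotropic dyadic boxes it contains. This replaces the covering lemma and the differentiation theorem for rectangles.
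\end{enumerate}

The function $\phi$ is Brenier's transport potential \cite{B}. We prove the one property we need by a variational argument like Gangbo's \cite{G}. For second order operators, testing against a convex function with prescribed Monge--Amp\`ere measure goes back to Krylov (see \cite[Chapter 2]{Kr}), and barriers built from a given set appear in Landis's growth lemmas \cite{La}. What we believe to be new is the combination of $\phi$ with the jump term, scale by scale, in Theorem \ref{corrector} and Lemma \ref{growth}. The iteration is close to those in \cite{DS,IS}. The passage from the $L^{\varepsilon}$ estimate to the three theorems follows \cite{CC,CS} and is written out in full. The proofs of the Harnack and $C^{\gamma}$ estimates are self-contained. For the $C^{1,\gamma}$ estimate we quote, as \cite{CLU} does, the general fact that a difference of two viscosity solutions satisfies the extremal inequalities.

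Section \ref{prelim} contains the definitions and two bounds for the kernel. The corrector is built in Section \ref{seccorr} and the barrier in Section \ref{secbar}. The main theorems are proved in Section \ref{secharn}. Section \ref{secabp}, on which nothing else depends, shows that the ABP estimate of \cite{CLU} also follows quickly from our lemmas.

\section{Viscosity solutions and anisotropic scaling}\label{prelim}

A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda,\sigma_{0}$. Unless stated otherwise, $c$ and $C$ are positive universal constants. We write
\[
s:=\sigma_{\min},\qquad b_{i}:=\frac1{n+\sigma_{i}},\qquad b:=\sum_{i=1}^{n}b_{i},\qquad
\nu:=\frac{\sigma_{0}}{n+\sigma_{0}},\qquad R:=16n .
\]
Then $\frac1{n+2}<b_{i}<1$ and $b\le1-\nu$. Put $\Theta_{t}:=\{\rho<t\}$ and $T_{r}:=\mathrm{diag}(r^{b_{1}},\dots,r^{b_{n}})$. We have $\rho(T_{r}y)=r\rho(y)$, $\det T_{r}=r^{b}$, and
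\begin{equation}\label{geom}
\rho(y+z)\le2^{n+2}\big(\rho(y)+\rho(z)\big),\qquad
r|y|\le|T_{r}y|\le r^{\frac1{n+2}}|y|\quad(0<r\le1).
\end{equation}
Since $|\Theta_{t}|=t^{b}|\Theta_{1}|$ and $|\Theta_{1}|\le2^{n}$, every Borel function $F\ge0$ satisfies
\begin{equation}\label{polar}
\int_{\Rn}F(\rho(y))\,dy\le2^{n}\int_{0}^{\infty}F(t)\,t^{b-1}\,dt .
\end{equation}

\begin{lemma}\label{kernel}
We have $(n+2)^{-2}(2-s)\le c_{\sigma}\le2$. Moreover,
\begin{equation}\label{K}
K(y)\ge c(n)\frac{2-s}{|y|^{n+s}}\quad\text{in }B_{1},
\qquad
\int_{\Rn}\min(1,|y|^{2})K(y)\,dy\le C .
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $c_{\sigma}$ follow from $c_\sigma=b-1+2\min_i b_i$ and
\[
c_{\sigma}=\sum_{i}\Big(b_{i}-\frac1{n+2}\Big)+2\Big(\min_{i}b_{i}-\frac1{n+2}\Big),
\qquad b_{i}-\frac1{n+2}\ge\frac{2-\sigma_{i}}{(n+2)^{2}} .
\]
As $\rho(y)\le n|y|^{n+s}$ in $B_{1}$, we get the lower bound for $K$. In $\Theta_{1}$ we have $|y|^{2}\le n\rho(y)^{2\min_i b_{i}}$. So, by \eqref{polar}, the integral in \eqref{K} is at most
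\[
2^{n}c_{\sigma}\Big(n\int_{0}^{1}t^{c_{\sigma}-1}dt+\int_{1}^{\infty}t^{b-2}dt\Big)\le2^{n}\Big(n+\frac2\nu\Big).\qedhere
\]
\end{proof}

The extremal operators are
\[
M^{-}u(x):=\int_{\Rn}\big(\lambda\,\delta(u,x,y)^{+}-\Lambda\,\delta(u,x,y)^{-}\big)K(y)\,dy,
\qquad M^{+}u:=-M^{-}(-u).
\]
We apply them to measurable functions with $\int|u|/(1+\rho)<\infty$, a class that includes the bounded ones. We will often use that $t\mapsto\lambda t^{+}-\Lambda t^{-}$ is increasing and superadditive.

\begin{definition}
Let $u$ be lower semicontinuous in an open set $\Omega$. We write $M^{-}u\le f$ in $\Omega$ if the following holds. Whenever $\overline{B_{r}(x)}\subset\Omega$, and $\varphi\in C^{2}(\overline{B_{r}(x)})$ satisfies $\varphi\le u$ and $\varphi(x)=u(x)$, the function $u_{r}$ equal to $\varphi$ in $B_{r}(x)$ and to $u$ elsewhere satisfies $M^{-}u_{r}(x)\le f(x)$. Subsolutions, and inequalities for other operators, are defined in the same way.
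\end{definition}

Requiring strict contact gives the same notion, as one sees by subtracting a small multiple of $|\cdot-x|^{2}$ from $\varphi$. The next lemma is the analogue of \cite[Lemma 3.3]{CS}.

\begin{lemma}\label{classical}
Let $u$ be lower semicontinuous in $\Omega$. Then $M^{-}u\le f$ in $\Omega$ if and only if the integral $M^{-}u(x)$ converges and is at most $f(x)$ at each $x\in\Omega$ where a $C^{2}$ function touches $u$ locally from below.
\end{lemma}

\begin{proof}
As $r\downarrow0$, $\delta(u_{r},x,y)$ increases to $\delta(u,x,y)$. By monotone convergence, $M^{-}u_{r}(x)$ increases to $M^{-}u(x)$.
\end{proof}

We record two consequences. A change of variables gives the \emph{scaling rule}
\begin{equation}\label{scaling}
M^{\pm}\big[u(x_{0}+T_{r}\,\cdot)\big](x)=r^{1-b}M^{\pm}u(x_{0}+T_{r}x).
\end{equation}
In particular, for $C_0\ge0$ the inequalities $M^{-}u\le C_{0}$ and $M^{+}u\ge-C_{0}$ are preserved when $r\le1$. Next, let $v\ge0$ and $M^{-}v\le C_{0}$ in $\Omega$. For $x\in\Omega$ we have $\delta(v^{+},x,y)=\delta(v,x,y)+v^{-}(x+y)+v^{-}(x-y)$. This gives the \emph{truncation rule}
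\begin{equation}\label{trunc}
M^{-}v^{+}\le C_{0}+2\Lambda\sup_{x\in\Omega}\int_{\Rn}v^{-}(z)K(z-x)\,dz\quad\text{in }\Omega .
\end{equation}

\section{A convex corrector}\label{seccorr}

Let $\phi$ be convex and continuous in a closed ball $D$, and let $F\subset D$ be compact. We denote by $\partial\phi(F)$ the set of slopes of the supporting planes of $\phi$ at points of $F$. This is the closed set of those $\xi$ for which $\xi\cdot z-\phi(z)$ attains its maximum over $D$ in $F$.

\begin{lemma}\label{transport}
Let $D$ be a closed ball centred at $0$, let $E\subset D$ have positive measure, and let $r>0$. There is a convex $r$-Lipschitz function $\phi$ in $D$, with $\phi(0)=0$, such that
\[
\frac{|\partial\phi(F)|}{|B_{r}|}\ge\frac{|E\cap F|}{|E|}\qquad\text{for every compact }F\subset D .
\]
\end{lemma}

\begin{proof}
For a bounded Borel function $f$ in $D$, put
\[
f^{*}(\xi):=\sup_{z\in D}\big(\xi\cdot z-f(z)\big),\qquad
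J(f):=\frac1{|E|}\int_{E}f+\frac1{|B_{r}|}\int_{B_{r}}f^{*}.
\]
The function $g(z):=\sup_{\xi\in B_{r}}(\xi\cdot z-f^{*}(\xi))$ is convex and $r$-Lipschitz. It satisfies $g\le f$ in $D$ and $g^{*}\le f^{*}$ in $B_{r}$, so $J(g)\le J(f)$. Also, $J$ is continuous in the uniform norm and is unchanged when a constant is added to $f$. By the Arzel\`a--Ascoli theorem, $J$ attains its minimum at a convex $r$-Lipschitz function $\phi$ with $\phi(0)=0$.

For $t>0$ let $f_{t}:=\phi-t\chi_{F}$. The inequality $J(f_{t})\ge J(\phi)$ reads
\[
\frac{|E\cap F|}{|E|}\le\frac1{|B_{r}|}\int_{B_{r}}\frac{f_{t}^{*}-\phi^{*}}{t}\,d\xi .
\]
The integrand lies in $[0,1]$. If $\xi\notin\partial\phi(F)$, then $\max_{F}(\xi\cdot z-\phi(z))<\phi^{*}(\xi)$, so the integrand vanishes at $\xi$ for small $t$. Let $t\to0$ and use dominated convergence.
\end{proof}

\begin{lemma}\label{convex}
If $\phi$ is convex and continuous in $D\supset B_{t}(x)$, then
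\[
\big|\partial\phi\big(\overline{B_{t/4}(x)}\big)\big|^{1/n}\le C(n)\,t^{-n-1}\int_{B_{t}}\delta(\phi,x,y)\,dy .
\]
\end{lemma}

\begin{proof}
Subtracting an affine function changes neither side, so assume $\phi\ge0=\phi(x)$. If $|z-x|\le t/2$, then $\phi(z)$ is at most the mean of $\phi$ over $B_{t/2}(z)$. Hence $\phi(z)\le m:=|B_{t/2}|^{-1}\int_{B_{t}}\delta(\phi,x,y)\,dy$. Since $0\le\phi\le m$ in $\overline{B_{t/2}(x)}$, each supporting plane at a point of $\overline{B_{t/4}(x)}$ has slope at most $4m/t$.
\end{proof}

The following theorem takes the place of the ABP estimate.

\begin{theorem}[Corrector]\label{corrector}
Let $N>0$ and let $E\subset B_{2}$ be measurable with $|E|\le N^{-n}$. There is a function $\phi:\Rn\to[-1,1]$, convex and continuous in $\overline{B}_{3R}$ and zero outside it, such that
\[
\int_{B_{1}}\Big(\delta(\phi,x,y)+N\chi_{\Rn\setminus E}(x+y)\Big)K(y)\,dy\ge c(n)N
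\qquad\text{for all }x\in B_{1}.
\]
\end{theorem}

\begin{proof}
Take $\phi$ from Lemma \ref{transport} with $D=\overline B_{3R}$ and $r=1/(3R)$, or $\phi=0$ if $|E|=0$. Fix $x\in B_{1}$ and let $h(y)$ be the expression in parentheses. Both of its terms are nonnegative in $B_1$. We claim that
\begin{equation}\label{everyscale}
\int_{B_{t}}h\ge c(n)Nt^{n+2}\qquad\text{for all }0<t<1 .
\end{equation}
Let $F:=\overline{B_{t/4}(x)}$. If $|E\cap F|\ge|F|/2$, then $|\partial\phi(F)|\ge c(n)N^{n}t^{n}$, and Lemma \ref{convex} gives \eqref{everyscale}. Otherwise the second term of $h$ contributes at least $N|F|/2\ge c(n)Nt^{n+2}$.

Now use \eqref{K}, the inequality $|y|^{-n-s}\ge\int_{|y|}^{1}t^{-n-s-1}dt$, and Fubini's theorem:
\[
\int_{B_{1}}hK\ge c(n)(2-s)\int_{0}^{1}t^{-n-s-1}\int_{B_{t}}h\,dy\,dt
\ge c(n)N(2-s)\int_{0}^{1}t^{1-s}\,dt=c(n)N.\qedhere
\]
\end{proof}

\section{A Gaussian barrier}\label{secbar}

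The barrier serves to force the touching point into $B_{1}$.

\begin{lemma}\label{barrier}
There is a universal $p\ge1$ such that $G(x):=e^{-p|x|^{2}}$ satisfies $M^{-}G\ge G$ outside $B_{1}$ and $M^{-}G\ge-C$ in $\Rn$.
\end{lemma}

\begin{proof}
Since $\cosh t\ge1+t^{2}/2$, for $p\ge1$ we have
\[
\frac{\delta(G,x,y)}{2G(x)}=e^{-p|y|^{2}}\cosh(2p\,x\cdot y)-1
\ge2p^{2}e^{-p|y|^{2}}(x\cdot y)^{2}-p\min(1,|y|^{2}).
\]
Keep the positive term only for $|y|<p^{-1/2}$. By \eqref{K}, with constants independent of $p$,
\[
\frac{M^{-}G(x)}{G(x)}\ge cp^{2}(2-s)\int_{|y|<p^{-1/2}}\frac{(x\cdot y)^{2}}{|y|^{n+s}}\,dy-Cp
\ge c|x|^{2}p^{1+s/2}-Cp .
\]
As $s\ge\sigma_{0}$, it suffices to take $p$ large.
\end{proof}

\section{Harnack inequality and interior estimates}\label{secharn}

We begin with the growth lemma.

\begin{lemma}\label{growth}
There are universal constants $H>1$ and $\mu\in(0,1)$ with the following property. If $u\ge0$ in $\Rn$, $M^{-}u\le1$ in $B_{3R}$, and $u(x_{0})\le1$ for some $x_{0}\in B_{R}$, then
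\[
|\{u\le H\}\cap B_{2}|\ge\mu .
\]
\end{lemma}

\begin{proof}
Let $C_{1}$ be a universal bound for $4\Lambda\int_{\Rn\setminus B_{1}}K$. Fix a universal $A$ with
\[
A\big(e^{-pR^{2}}-e^{-4pR^{2}}\big)>3,\qquad Ae^{-4pR^{2}}>1+C_{1}.
\]
For $N>1$ to be chosen, put $H:=A+3+N$ and $\mu:=N^{-n}$. Suppose that $E:=\{u\le H\}\cap B_{2}$ has measure less than $\mu$. Take $\phi$ from Theorem \ref{corrector}, and let
\[
w:=u-AG-\phi .
\]
We have $w(x_{0})\le2-Ae^{-pR^{2}}$, while $w\ge-1-Ae^{-4pR^{2}}>w(x_0)$ outside $B_{2R}$. So $w$ attains its minimum over $\Rn$ at some $x\in B_{2R}$, and $w(x)\le2$.

Since $\phi$ has a supporting plane at $x$, a smooth function touches $u$ from below there, and Lemma \ref{classical} applies. For all $y$ we have $\delta(w,x,y)\ge0$ and $\delta(\phi,x,y)\ge-4$, and for $y\in B_1$ we have $\delta(\phi,x,y)\ge0$. Therefore
\begin{equation}\label{onepoint}
1\ge M^{-}u(x)\ge A\,M^{-}G(x)-C_{1}+\lambda\int_{B_{1}}\big(\delta(\phi,x,y)+\delta(w,x,y)\big)K(y)\,dy .
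\end{equation}
The integral is nonnegative, so Lemma \ref{barrier} and the choice of $A$ force $x\in B_{1}$. If $y\in B_{1}$ and $x+y\notin E$, it follows that $u(x+y)>H$, and so
\[
\delta(w,x,y)\ge w(x+y)-w(x)\ge H-A-1-2=N .
\]
By Theorem \ref{corrector}, \eqref{onepoint} now gives $1\ge-CA-C_{1}+\lambda c(n)N$. This is false for a large universal $N$.
\end{proof}

We iterate the lemma in the cube $Q:=[-2,2)^{n}$.

\begin{theorem}[$L^{\varepsilon}$ estimate]\label{weak}
Let $u\ge0$ in $\Rn$, $M^{-}u\le1$ in $B_{4R}$, and $u\le1$ at some point of $Q$. Then, for a universal $\varepsilon\in(0,1]$,
\[
|\{u>t\}\cap Q|\le Ct^{-\varepsilon}\qquad\text{for all }t>0 .
\]
\end{theorem}

\begin{proof}
For $k\ge0$, partition $Q$ into half-open boxes whose $i$-th edge has length $4\cdot2^{-\lfloor kb_{i}\rfloor}$. Each generation arises from the previous one by halving or keeping each edge, and the diameters tend to $0$.

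Let $t\ge1$ and $U_{t}:=\{u>t\}\cap Q$. This set is relatively open in $Q$, so it is the disjoint union of the maximal boxes it contains. Let $P$ be one of them, with centre $z$ and generation $k$. Since $U_{t}\ne Q$, the box $P$ has a parent. By maximality, $u\le t$ at some point of the parent.

Use the coordinates $x'$ given by $x=z+T_{2^{-k}}x'$. In them $P$ is centred at $0$ and has edges in $[4,8)$. So $P$ contains $B_{2}$, has volume at most $8^{n}$, and has its parent inside $B_{R}$. Moreover, $z+T_{2^{-k}}B_{3R}\subset B_{4R}$. By \eqref{scaling}, Lemma \ref{growth} applies to $u(z+T_{2^{-k}}\,\cdot)/t$, and gives $|\{u\le Ht\}\cap P|\ge8^{-n}\mu|P|$. Summing over $P$, we obtain
\[
|U_{Ht}|\le(1-8^{-n}\mu)|U_{t}| .
\]
Thus $|U_{H^{j}}|\le4^{n}(1-8^{-n}\mu)^{j}$ for all $j\ge0$, which proves the theorem.
\end{proof}

\begin{theorem}[Harnack inequality]\label{harnack}
Let $u\ge0$ in $\Rn$, and let $M^{-}u\le C_{0}$ and $M^{+}u\ge-C_{0}$ in $B_{2}$. Then $u\le C(u(0)+C_{0})$ in $B_{1/2}$, with $C$ universal.
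\end{theorem}

\begin{proof}
It suffices to prove that $u\le C$ in $B_{1/2}$ when $u(0)\le1$ and the two inequalities hold in $B_{4R}$ with $C_{0}=1$. Indeed, let $r:=(4R)^{-n-2}$ and $x\in B_{1/2}$. Apply that statement to $u(x+T_{r}\,\cdot)/a$, for any $a>u(x)+C_{0}$. By \eqref{geom} we get $u\le C(u(x)+C_{0})$ in $B_{r/2}(x)$, and a bounded number of such steps leads from $0$ to any point of $B_{1/2}$.

\medskip

\noindent\textit{Step 1: the tail of $u$.} The function $u-2G$ is at most $-1$ at $0$ and exceeds $-1$ outside $B_{1}$. So it attains its minimum at some $x_{1}\in B_{1}$, and $\delta(u-2G,x_{1},y)\ge(u(x_{1}+y)-1)^{+}$. Lemmas \ref{classical} and \ref{barrier} give
\[
\int_{\Rn}(u(z)-1)^{+}K(z-x_{1})\,dz\le C .
\]
Let $x\in B_{1}$, $0<\ell\le1$ and $|z-x|\ge\ell$. Then $\rho(z-x)\ge(\ell/\sqrt n)^{n+2}$, so \eqref{geom} gives $\rho(z-x_{1})\le C\ell^{-n-2}\rho(z-x)$. Hence
\begin{equation}\label{tail}
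\int_{|z-x|\ge\ell}(u(z)-1)^{+}K(z-x)\,dz\le C\ell^{-n-2}.
\end{equation}

\noindent\textit{Step 2: a weighted maximum.} Put $\tau:=(n+2)/\varepsilon$, and let $x_{0}$ maximise $(1-|x|)^{\tau}u(x)$ in $\overline B_{1}$. Write $d:=1-|x_{0}|$ and $m:=u(x_{0})$. We must show that $md^{\tau}\le C$, so we may assume $d>0$ and $m\ge1$. Define $\kappa$, $\theta\in(0,1)$, $\ell$ and $v$ by
\[
\kappa:=\frac1{2H},\qquad(1-\theta)^{-\tau}=1+\kappa,\qquad\ell:=\frac{\theta d}{4R},\qquad v:=(1+\kappa)m-u .
\]
By the choice of $x_{0}$, we have $v\ge0$ in $B_{4R\ell}(x_{0})\subset B_{1}$. Also $M^{-}v\le1$ there, and $v^{-}\le(u-1)^{+}$ in $\Rn$. From \eqref{trunc} and \eqref{tail},
\[
M^{-}v^{+}\le C_{2}\ell^{-n-2}\quad\text{in }B_{3R\ell}(x_{0}),
\]
with $C_2$ universal. If $\kappa m\le C_{2}\ell^{-n-2}$, then $md^{\tau}\le md^{n+2}\le C$.

Otherwise, let $r:=\ell^{n+2}$, so that $|T_{r}y|\le\ell|y|$ and $\det T_{r}\ge\ell^{n+2}$. Lemma \ref{growth} applies to $v^{+}(x_{0}+T_{r}\,\cdot)/(\kappa m)$, which equals $1$ at the origin. Thus $v\le H\kappa m=m/2$ on a subset of $B_{1}$ of measure at least $\mu\ell^{n+2}$. On that subset $u>m/2$. Theorem \ref{weak} gives $\mu\ell^{n+2}\le Cm^{-\varepsilon}$, and again $md^{\tau}\le C$.
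\end{proof}

\begin{theorem}[$C^{\gamma}$ estimates]\label{holder}
Let $u$ be bounded in $\Rn$, and let $M^{-}u\le C_{0}$ and $M^{+}u\ge-C_{0}$ in $B_{1}$. Then, for universal $\gamma\in(0,1)$ and $C$,
\[
\|u\|_{C^{\gamma}(B_{1/2})}\le C\Big(\sup_{\Rn}|u|+C_{0}\Big).
\]
The same holds for any pair $B_{a}$, $B_{a-d}$ in place of $B_{1}$, $B_{1/2}$, where $0<d<a\le1$, with $C$ depending also on $d$.
\end{theorem}

\begin{proof}
By \eqref{geom}, there is $S=S(n)>1$ such that $B_{4R}\subset\Theta_{S}$ and $\rho(z-x)\ge2^{-n-3}\rho(z)$ whenever $x\in B_{4R}$ and $z\notin\Theta_{S}$. Fix a universal $\eta\in(0,1/4)$ with $C(8\eta)^{\varepsilon}<|Q|/2$, where $C$ and $\varepsilon$ come from Theorem \ref{weak}. For $x\in B_{4R}$, \eqref{polar} gives
\begin{equation}\label{smalltail}
2\Lambda\int_{\Rn\setminus\Theta_{S}}\big(\rho(z)^{\gamma}-S^{-\gamma}\big)K(z-x)\,dz
\le C\int_{S}^{\infty}\frac{t^{\gamma}-S^{-\gamma}}{t^{1+\nu}}\,dt\le\eta
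\end{equation}
if $\gamma>0$ is small, by dominated convergence. Fix such a universal $\gamma<\nu$ with $S^{-\gamma}\ge1-2\eta$.

Let $x_{0}\in B_{a-d}$ and $r:=(d/4R)^{n+2}$. Replace $u$ by $u(x_{0}+T_{r}\,\cdot)/(2\sup|u|+C_{0}/\eta)$. Then $\osc_{\Rn}u\le1$, and the two inequalities hold in $B_{4R}$ with $\eta$ in place of $C_0$. We claim that
\begin{equation}\label{osc}
\osc_{\Theta_{S^{1-k}}}u\le S^{-k\gamma}\qquad\text{for all }k\in\mathbb Z .
\end{equation}
This gives $|u(z)-u(0)|\le\rho(z)^{\gamma}$ for all $z$. Undoing the scaling and using $\rho(y)\le n|y|$ in $B_1$, we then obtain the theorem.

The claim is clear for $k\le0$. Assume it for all integers up to some $k\ge0$, and put
\[
v:=S^{k\gamma}\Big(u(T_{S^{-k}}\,\cdot)-\inf_{\Theta_{S^{1-k}}}u\Big),\qquad\omega:=\sup_{\Theta_{S}}v\le1 .
\]
We need $\osc_{\Theta_{1}}v\le S^{-\gamma}$, so we may assume $\omega>S^{-\gamma}>1/2$. Changing $u$ to $-u$ changes $v$ to $\omega-v$. We may therefore also assume that $v>1/4$ on at least half of $Q$.

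We have $v\ge0$ in $\Theta_{S}$. For $j\ge1$, the induction hypothesis gives $v\ge\omega-S^{j\gamma}$ in $\Theta_{S^{1+j}}$. Hence $v^{-}\le\rho^{\gamma}-S^{-\gamma}$ outside $\Theta_{S}$. By \eqref{scaling} and $\gamma<1-b$, we have $M^{-}v\le\eta$ in $B_{4R}$. So \eqref{trunc} and \eqref{smalltail} give $M^{-}v^{+}\le2\eta$ there. If $v\le2\eta$ at some point of $Q$, Theorem \ref{weak} applied to $v^{+}/(2\eta)$ gives $|Q|/2\le C(8\eta)^{\varepsilon}$, which is false. Thus $v>2\eta$ in $Q\supset\Theta_{1}$, and $\osc_{\Theta_{1}}v\le1-2\eta\le S^{-\gamma}$.
\end{proof}

For the last theorem we quote \cite[Theorem 5.9]{CS}. Let $u$ and $v$ be bounded in $\Rn$ and continuous at each point of $\overline\Omega$, where $\Omega$ is bounded and open, and let $Iu=Iv=0$ in $\Omega$. Then, in the viscosity sense,
\begin{equation}\label{difference}
\inf_{\alpha,\beta}L_{\alpha\beta}(u-v)\le0\le\sup_{\alpha,\beta}L_{\alpha\beta}(u-v)\quad\text{in }\Omega .
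\end{equation}
This holds for any family of positive even kernels with $\int\min(1,|y|^{2})\sup_{\alpha,\beta}K_{\alpha\beta}<\infty$, and so for ours by \eqref{K}.

\begin{theorem}[$C^{1,\gamma}$ estimates]\label{c1g}
There are universal $\tau_{0}>0$ and $\gamma\in(0,1)$ with the following property. Suppose that, for all $\alpha$ and $\beta$,
\[
\int_{\Rn\setminus B_{\tau_{0}}}|K_{\alpha\beta}(y)-K_{\alpha\beta}(y-h)|\,dy\le C_{0}|h|
\qquad\text{whenever }|h|<\frac{\tau_{0}}2 .
\]
If $u$ is bounded in $\Rn$ and $Iu=0$ in $B_{1}$, then
\[
\|u\|_{C^{1,\gamma}(B_{1/2})}\le C(n,\lambda,\Lambda,\sigma_{0},C_{0})\sup_{\Rn}|u| .
\]
\end{theorem}

\begin{proof}
Assume $\sup|u|=1$, and allow $C$ to depend on $C_{0}$. Decrease the exponent of Theorem \ref{holder} so that $1/\gamma$ is not an integer. Put
\[
k_{0}:=\lceil1/\gamma\rceil,\qquad\tau_{0}:=\frac1{10(k_{0}+2)},\qquad r_{k}:=1-5k\tau_{0},\qquad a_{k}:=\min(k\gamma,1).
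\]
We show that $\|u\|_{C^{0,a_{k}}(B_{r_{k}})}\le C$ for $1\le k\le k_{0}$. For $k=1$ this is Theorem \ref{holder}, since $M^{-}u\le0\le M^{+}u$. Assume it for some $k\le k_{0}$.

Let $\zeta\in C_{c}^{\infty}(B_{r_{k}})$ satisfy $0\le\zeta\le1$ and equal $1$ in $B_{r_{k}-\tau_{0}}$. Write $u_{1}:=\zeta u$, $u_{2}:=u-u_{1}$, and $D_{h}f:=f(\cdot+h)-f$. Let $0<|h|<\tau_{0}/2$. Then $|D_{h}u_{1}|\le C|h|^{a_{k}}$ in $\Rn$. In $\Omega:=B_{r_{k}-3\tau_{0}}$ the function $D_{h}u_{2}$ vanishes, and
\[
|L_{\alpha\beta}D_{h}u_{2}(x)|
=2\Big|\int_{\Rn\setminus B_{\tau_{0}}}u_{2}(x+y)\big(K_{\alpha\beta}(y-h)-K_{\alpha\beta}(y)\big)\,dy\Big|\le2C_{0}|h| .
\]
By \eqref{difference}, applied to $u(\cdot+h)$ and $u$, we get $M^{-}D_{h}u_{1}\le2C_{0}|h|$ and $M^{+}D_{h}u_{1}\ge-2C_{0}|h|$ in $\Omega$. Theorem \ref{holder} yields
\begin{equation}\label{quot}
\|D_{h}u\|_{C^{\gamma}(B_{r_{k}-4\tau_{0}})}\le C|h|^{a_{k}} .
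\end{equation}
In $B_{r_{k+1}}$ this implies $|D_{2h}u-2D_{h}u|=|D_hD_hu|\le C|h|^{a_{k}+\gamma}$. Choose $j$ with $\tau_{0}/2\le2^{j}|h|<\tau_{0}$, and apply this bound to $h,2h,\dots,2^{j-1}h$. Since $a_{k}+\gamma\ne1$, we find
\[
|D_{h}u|\le2^{1-j}+C\sum_{i=0}^{j-1}2^{-i}\big(2^{i}|h|\big)^{a_{k}+\gamma}\le C|h|^{a_{k+1}}\quad\text{in }B_{r_{k+1}} .
\]
This completes the induction. Finally, $a_{k_{0}}=1$, so \eqref{quot} with $k=k_{0}$ bounds the difference quotients of $u$ in $C^{\gamma}(B_{1/2})$. Let $h\to0$.
\end{proof}

\section{The nonlocal ABP estimate revisited}\label{secabp}

For completeness we recover \cite[Theorem 3.8]{CLU}. We select a scale at each contact point as in \cite[Section 8]{CS}. Thanks to Lemma \ref{kernel}, the rectangles can be ordinary cubes.

Let $u$ be upper semicontinuous in $\overline B_{1}$, with $u\le0$ outside $B_{1}$ and $\sup u>0$. Let $M^{+}u\ge-f$ in $B_{1}$, with $f$ continuous. The concave envelope $\Gamma$ of $u^{+}$ in $B_{3}$ is positive there, so $\Sigma:=\{u=\Gamma\}\cap B_{3}$ is a compact subset of $B_{1}$. We write $\nabla\Gamma$ for the superdifferential. Put
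\[
P_{t}:=\{y:|y_{i}|<t^{(n+s)b_{i}}\text{ for all }i\}.
\]
Following \cite{CLU}, we associate with a cube $\mathcal R$ of centre $z$ and edge $2t$ the box $\tilde{\mathcal R}:=z+P_{t}$. Its dilate about $z$ by a factor $C$ is denoted by $C\tilde{\mathcal R}$.

\begin{theorem}
Let $0<t_{0}\le n^{-3/2}$. There are finitely many disjoint open cubes $\mathcal R_{j}$, of diameters $d_{j}\le t_{0}$, whose closures each meet $\Sigma$ and together cover it, such that
\[
|\nabla\Gamma(\overline{\mathcal R}_{j})|\le Cf_{j}^{n}|\mathcal R_{j}|,\qquad
\big|\{u\ge\Gamma-Cf_{j}d_{j}^{2}\}\cap C\tilde{\mathcal R}_{j}\big|\ge\tfrac12|\tilde{\mathcal R}_{j}| .
\]
Here $f_{j}:=\max_{\overline{\mathcal R}_{j}}f$, and $C$ depends only on $n$, $\lambda$ and a lower bound for $t_{0}^{2-s}$.
\end{theorem}

The diameter bound of \cite{CLU} is met by $t_{0}=\min\{n^{-3/2},(\rho_{0}2^{-1/q_{\max}})^{1/(n+s)}\}$, where $\rho_{0}=\rho_0(n)$ and $q_{\max}\ge c_{\sigma}$ are the constants of that paper. For this choice $t_{0}^{2-s}\ge c(n)$, by Lemma \ref{kernel}.

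\begin{proof}
Let $x\in\Sigma$ and $h(y):=-\delta(u,x,y)$. For $|y|\ge2$ we have $u(x\pm y)\le0$, so $h(y)\ge0$. For $|y|<2$, $h(y)$ is the sum of the three nonnegative terms $\delta(-\Gamma,x,y)$ and $(\Gamma-u)(x\pm y)$. Lemma \ref{classical}, applied to $-u$, gives $\lambda\int hK\le f(x)$. Since $\rho<nt^{n+s}$ in $P_{t}$, Fubini's theorem and Lemma \ref{kernel} yield
\[
(2-s)\int_{0}^{t_{0}}t^{1-s}\Big(t^{-n-2}\int_{P_{t}}h\Big)dt\le(2-s)\int_{\Rn}\frac h\rho\le Cf(x).
\]
So $\int_{P_{t}}h\le Cf(x)t^{n+2}$ for some $t\in(0,t_{0})$. As $\frac13<(n+s)b_{i}\le1$, we have $B_{t}\subset P_{t}\subset B_{1}$.

Let $\mathcal R$ be any dyadic cube with diameter in $(t/8,t/4]$ and $x\in\overline{\mathcal R}$. Lemma \ref{convex}, applied to $-\Gamma$, gives the first estimate for $\mathcal R$. By Chebyshev's inequality, $\Gamma-u\le Cf(x)t^{2}$ on at least half of $x+P_{t}$. Since $x+P_{t}\subset C\tilde{\mathcal R}$ and $|P_{t}|\ge|\tilde{\mathcal R}|$, the second estimate follows. The closures of these cubes cover a neighbourhood of $x$. Cover $\Sigma$ by finitely many such neighbourhoods, and keep the maximal cubes among those that occur.
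\end{proof}

\end{document}
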